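\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{OQ}[theorem]{Question}

\title{Packing diamonds into three consecutive levels\\ of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A diamond in the Boolean lattice $2^{[n]}$ is an interval $[y,z]$ with $|z\setminus y|=2$. We prove that for all $1\leq k\leq n-1$, the largest number of pairwise disjoint diamonds in the levels $k-1,k,k+1$ is
$$\min\left\{\binom{n}{k-1},\ \left\lfloor\frac{1}{2}\binom{n}{k}\right\rfloor,\ \binom{n}{k+1}\right\}.$$
This settles the three-level case of Engel's interval packing problem and answers a question of Dong and Mao. The proof combines a weighted version of Tomon's circular signature with a matching in a flip graph of chord diagrams.

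The circular signature also disproves a conjecture of Gregor, Mi\v{c}ka and M\"{u}tze: for every $n\geq 6$, some symmetric chain decomposition of $2^{[n]}$ does not extend to a Hamilton cycle of the cube.
\end{abstract}

\section{Introduction}

We begin with some terminology. We write $2^{[n]}$ for the family of subsets of $[n]=\{1,\ldots,n\}$, ordered by inclusion, and $[n]^{(k)}$ for its $k$th \emph{level}, the family of subsets of size $k$.

For $y\subset z$, the \emph{interval} $[y,z]$ consists of the sets $x$ with $y\subset x\subset z$. It is a \emph{diamond} if $|z\setminus y|=2$. A \emph{packing} is a family of pairwise disjoint intervals, and it \emph{covers} the sets that lie in one of them. For $0\leq \ell\leq u\leq n$, let $\nu(n;\ell,u)$ be the largest size of a packing of intervals $[y,z]$ with $|y|=\ell$ and $|z|=u$.

A \emph{symmetric chain} is a sequence $c_{0}\subset\ldots\subset c_{t}$ with $|c_{i}|=(n-t)/2+i$, and a \emph{symmetric chain decomposition} is a partition of $2^{[n]}$ into such chains. The \emph{cube} is the graph on $2^{[n]}$ in which two sets are adjacent if they differ in one element, so every symmetric chain is a path in the cube.

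\bigskip

The problem of determining $\nu(n;\ell,u)$ was studied by Engel \cite{engel} in 1996. Trivially $\nu(n;\ell,u)\leq\binom{n}{\ell}$, and Engel asked whether equality holds as soon as level $\ell+1$ is large enough to allow it. Dong and Mao \cite{dongmao} proved that it does. As they point out, this also follows from the work of Keller, Shen, Streib and Young \cite{kssy} and of Ge, Lin and Shen \cite{gls} on Stanley depth.

\begin{theorem}[\cite{dongmao,gls,kssy}]\label{known}
If $n\geq(\ell+1)(u-\ell)+\ell$, then $\nu(n;\ell,u)=\binom{n}{\ell}$.
\end{theorem}

Engel drew particular attention to the case of three levels. A diamond in the levels $k-1,k,k+1$ uses one, two and one sets from these levels, so
\begin{equation}\label{count}
\nu(n;k-1,k+1)\leq\min\left\{\binom{n}{k-1},\ \left\lfloor\frac{1}{2}\binom{n}{k}\right\rfloor,\ \binom{n}{k+1}\right\}.
\end{equation}
By Theorem \ref{known} and complementation, equality holds if $n\geq 3k-1$ or $2n\leq 3k+1$. This leaves roughly the range $n/3<k<2n/3$, which contains all but an exponentially small fraction of the lattice. There the bottleneck is level $k$, and one has to split it into adjacent pairs whose intersections are all distinct and whose unions are all distinct. Dong and Mao \cite{dongmao} posed the following question about this range.

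\begin{OQ}\label{question}
Does equality always hold in (\ref{count})?
\end{OQ}

Our main result is that it does.

\begin{theorem}\label{mainthm}
For all $1\leq k\leq n-1$,
$$\nu(n;k-1,k+1)=\min\left\{\binom{n}{k-1},\ \left\lfloor\frac{1}{2}\binom{n}{k}\right\rfloor,\ \binom{n}{k+1}\right\}.$$
\end{theorem}

The analogous statement for four levels is false. Counting gives $\nu(7;2,5)\leq 11$, whereas $\nu(7;2,5)=10$ by a theorem of Kir\'{a}ly, Nagy, P\'{a}lv\"{o}lgyi and Visontai \cite{knpv}.

\bigskip

Our second result concerns Hamilton cycles. A symmetric chain decomposition \emph{extends to a Hamilton cycle} if some Hamilton cycle of the cube contains each of its chains as a subpath. Streib and Trotter \cite{streib} constructed a decomposition with this property. Gregor, Mi\v{c}ka and M\"{u}tze \cite{gmm} proved that the classical decomposition of \cite{btk,gk} has it as well, and made the following conjecture; see also \cite{dzoba}.

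\begin{conjecture}\label{conjgmm}
Every symmetric chain decomposition of $2^{[n]}$ extends to a Hamilton cycle.
\end{conjecture}

We give a short counterexample.

\begin{theorem}\label{hamthm}
For every $n\geq 6$ there is a symmetric chain decomposition of $2^{[n]}$ that does not extend to a Hamilton cycle.
\end{theorem}

Both proofs start from an idea of Tomon \cite{tomon}. The classical decomposition reads a set as a string of brackets on a line. Tomon matches the brackets around a circle, and obtains a sparse graph between consecutive levels in which there are many complete matchings. For even $n$, he notes that the graph between the levels $n/2$ and $n/2+1$ is a forest. We use the resulting freedom to choose which sets stay unmatched. For Theorem \ref{mainthm} we arrange that they come in adjacent pairs, and for Theorem \ref{hamthm} we keep them apart.

In the proof of Theorem \ref{mainthm}, each element of a set cancels two non-elements. Circular bracketings of this kind are a form of the cycle lemma and also underlie the proofs of Theorem \ref{known}, where the splitting by the element $n$ that we use appears too. Completing a bracket construction along a flip graph is in the spirit of the proof of the middle levels theorem in \cite{gmn}.

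\section{The proof of Theorem \ref{mainthm}}

For the sake of an induction, we prove slightly more than is needed. Call a packing of diamonds in the levels $k-1,k,k+1$ \emph{full} if one of the following holds:
\begin{itemize}
  \item it covers all of $[n]^{(k)}$;
  \item it covers all of $[n]^{(k)}$ except for one set $x$, and there are uncovered sets $y\in[n]^{(k-1)}$ and $z\in[n]^{(k+1)}$ with $y\subset x\subset z$.
\end{itemize}
A full packing has $\lfloor\binom{n}{k}/2\rfloor$ diamonds. The induction will need only one family of base cases beyond Theorem \ref{known}.

\begin{theorem}\label{critical}
Let $\ell\geq 1$ and $n=3\ell+1$. Then there is a full packing of diamonds in the levels $\ell,\ell+1,\ell+2$ of $2^{[n]}$.
\end{theorem}

Until this theorem is proved, let $n=3\ell+1$, and place the points $1,\ldots,n$ clockwise on a circle.

\bigskip

Given $x\subset[n]$, label the points of $x$ by 1 and the other points by 0. A \emph{block} is a triple of clockwise consecutive points with labels $1,0,0$, in this order. Remove a block, so that the points on its two sides become consecutive, and repeat until there is no block. The \emph{circular signature} of $x$ consists of the set of removed blocks, each regarded as an ordered triple, and of the labelled points that remain. The latter form the \emph{core} of $x$.

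\begin{prop}\label{unique}
The circular signature of $x$ does not depend on the order in which blocks are removed.
\end{prop}

\textbf{Proof.} If two blocks present at the same time intersect, then one contains the first point of the other. Only the first point of a block has label 1, so the two blocks are equal. Hence a block remains a block until it is itself removed.

Let $\tau$ be a block of the initial labelling. Every maximal sequence of removals contains $\tau$, and we may move $\tau$ to the front of the sequence, since removing it early does not separate consecutive points. So any two maximal sequences can be reordered to start with the same block, and we are done by induction on the number of points. \hfill$\Box$

\bigskip

We now describe the signatures in the levels $\ell$ and $\ell+1$ geometrically. A \emph{diagram} is a set $K$ of $\ell$ pairwise disjoint chords with endpoints in $[n]$ that has the following property: each of the $\ell+1$ regions into which the chords cut the disc has on its boundary exactly one point of $[n]$ that is not an endpoint of a chord. These $\ell+1$ points are the \emph{nodes} of $K$. Each chord borders two regions, and we call their nodes the \emph{nodes of the chord}. In this way the nodes and chords of $K$ are the vertices and edges of a tree.

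A leaf of this tree is the only point on one side of its chord, so the leaf and the endpoints of the chord are three consecutive points. Removing them leaves a diagram on $n-3$ points. Conversely, if we insert three consecutive new points into a diagram and join the outer two, we get a diagram again.

Let $g$ be a node of $K$. Walk clockwise around the circle from $g$, and let $y(K,g)$ be the set containing, for each chord, the endpoint that is reached first. Which endpoint this is depends only on the side of the chord on which $g$ lies.

Let $e=\{s,t\}$ be a chord with nodes $g$ and $h$, named so that $g,s,h,t$ is the clockwise order. Every other chord has these four points on the same side. Hence there is a set $c(K,e)$, containing one endpoint of each other chord, such that
$$y(K,g)=c(K,e)\cup\{s\}\quad\mbox{and}\quad y(K,h)=c(K,e)\cup\{t\}.$$
For every node $g$, every chord $e$, and every chord $e$ together with one of its nodes $g$, respectively, put
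$$x(K,g)=y(K,g)\cup\{g\},\qquad x(K,e)=c(K,e)\cup e,\qquad z(K,e,g)=x(K,e)\cup\{g\}.$$
We call the sets $y(K,g)$, $x(K,g)$, $x(K,e)$ and $z(K,e,g)$ the \emph{sets of $K$}. Their sizes are $\ell$, $\ell+1$, $\ell+1$ and $\ell+2$.

\begin{prop}\label{sets}
\begin{description}
  \item[(i)] The sets $y(K,g)$, $x(K,g)$, $x(K,e)$, $z(K,e,g)$, taken over all diagrams and all choices of $g$ and $e$, are pairwise distinct.
  \item[(ii)] Every member of $[n]^{(\ell)}\cup[n]^{(\ell+1)}$ is a set of some diagram.
\end{description}
\end{prop}

\textbf{Proof.} (i) Consider $y(K,g)$ or $x(K,g)$. A leaf other than $g$ forms a block together with the endpoints of its chord. We may therefore remove leaves one by one until only $g$ is left. The core is the single point $g$, with label 0 or 1, respectively.

For $x(K,e)$ and $z(K,e,g)$, remove leaves in the same way until only the edge $e$ of the tree is left. The remaining points $g,s,h,t$ have labels $0,1,0,1$ in the first case and $1,1,0,1$ in the second. Neither cyclic pattern contains a block, so these are the cores.

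By Proposition \ref{unique}, a set determines its signature, and it remains to read off $K$, $g$ and $e$. The core tells us which of the four kinds of set we have. Each removed block gives the chord of $K$ joining its first and last points. For the first two kinds this gives all of $K$, and $g$ is the core. For $x(K,e)$, the last chord $e$ joins the two points of the core with label 1. For $z(K,e,g)$, the point $h$ is the only point of the core with label 0, the point $g$ is opposite to it in the core, and $e$ joins the other two.

(ii) Let $|y|=\ell$. At every stage of the removal process, there are $j$ points with label 1 and $2j+1$ points with label 0 for some $j$. If $j\geq 1$, then some 1 is followed by two 0s. So the core is a single point $g$ with label 0. Reinsert the blocks in reverse order, each time joining the first point of the block to the last. This produces a diagram $K$ with $y=y(K,g)$.

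Together with (i), this shows that there are $\binom{n}{\ell}/(\ell+1)$ diagrams. Each has $2\ell+1$ sets of size $\ell+1$, and all these sets are distinct. Their number is
$$\frac{2\ell+1}{\ell+1}\binom{n}{\ell}=\binom{n}{\ell+1},$$
so they exhaust $[n]^{(\ell+1)}$. \hfill$\Box$

\bigskip

If $g$ is a node of the chord $e$, then the four sets
$$y(K,g),\quad x(K,g),\quad x(K,e),\quad z(K,e,g)$$
form a diamond, which we denote by $D(K,e,g)$. Choose a node $r$ of $K$ as the \emph{root}, and let $P(K,r)$ consist of the $\ell$ diamonds $D(K,e,g)$, where $e$ runs through the chords and $g$ is the node of $e$ farther from $r$ in the tree. Each node other than $r$ occurs exactly once as $g$. By Proposition \ref{sets}, $P(K,r)$ is a packing with the following properties.
\begin{description}
  \item[(a)] It covers only sets of $K$.
  \item[(b)] It covers every set of $K$ of size $\ell+1$ except $x(K,r)$.
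  \item[(c)] It does not cover $y(K,r)$, nor $z(K,e,r)$ for any chord $e$ with node $r$.
\end{description}

For example, let $n=7$ and $K=\{\{1,3\},\{4,6\}\}$, whose nodes are $2,5,7$. Then $P(K,7)$ consists of the diamonds $[\{3,4\},\{1,2,3,4\}]$ and $[\{1,6\},\{1,4,5,6\}]$, and the set left over is $x(K,7)=\{1,4,7\}$.

\bigskip

So each diagram leaves one set of size $\ell+1$ uncovered, and we are free to choose it by moving the root. Our aim is to cover these sets two at a time.

Call a set of $\ell-1$ chords a \emph{ridge} if it is contained in a diagram. Every ridge lies in exactly two diagrams. Indeed, if we delete the chord $e=\{s,t\}$ with nodes $g,h$ from $K$, then one region of the resulting ridge contains the four non-endpoints $g,s,h,t$, and every other region contains one non-endpoint. To get a diagram, we must add a chord that joins two of these four points and separates the other two. The two choices are $\{s,t\}$ and $\{g,h\}$.

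We say that these two diagrams differ by a \emph{flip}. The \emph{flip graph} $G_{\ell}$ has the diagrams as its vertices, two of them being adjacent if they differ by a flip. It is $\ell$-regular, and its edges correspond to the ridges.

\begin{prop}\label{flip}
If $K$ and $K'$ differ by a flip, then there is a packing of diamonds that covers only sets of $K$ and $K'$, and covers all their sets of size $\ell+1$.
\end{prop}

\textbf{Proof.} Let the flip replace $e=\{s,t\}$ by $e'=\{g,h\}$, where $g,s,h,t$ is the clockwise order. The nodes of $e'$ in $K'$ are $s$ and $t$. As every common chord of $K$ and $K'$ has all four points on one side, $c(K,e)$ and $c(K',e')$ are the same set $c$. Walking clockwise from $s$, we reach $h$ before $g$. Therefore
\begin{align*}
y(K,g)&=c\cup\{s\}, & x(K,g)&=c\cup\{s,g\},\\
x(K',s)&=c\cup\{s,h\}, & z(K',e',s)&=c\cup\{s,g,h\}.
\end{align*}
These four sets form a diamond. By (a) and (c), together with (b), it is disjoint from the packing $P(K,g)\cup P(K',s)$, and it contains the only two sets of $K$ and $K'$ of size $\ell+1$ that this packing misses. \hfill$\Box$

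\bigskip

It remains to pair up the diagrams. The parity argument in the next proof is a standard one for pseudomanifolds; compare Klee \cite{klee}.

\begin{prop}\label{matching}
For $\ell\geq 1$, the graph $G_{\ell}$ has a matching that misses at most one vertex.
\end{prop}

\textbf{Proof.} We first show by induction that $G_{\ell}$ is connected, starting from the one-vertex graph $G_{0}$. For $i\in[n]$, let $\mathcal{K}_{i}$ be the set of diagrams containing the chord $\{i-1,i+1\}$, with indices modulo $n$. Every tree with an edge has a leaf, so every diagram lies in some $\mathcal{K}_{i}$. Removing the points $i-1,i,i+1$ is an isomorphism from the subgraph induced on $\mathcal{K}_{i}$ to $G_{\ell-1}$, so this subgraph is connected.

By rotational symmetry, some diagram on the remaining $n-3$ points has $i+2$ as a node. In the corresponding member of $\mathcal{K}_{i}$, the nodes of the chord $\{i-1,i+1\}$ are $i$ and $i+2$. Flipping this chord gives a member of $\mathcal{K}_{i+1}$. Hence $G_{\ell}$ is connected.

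Next, we show that at least $\ell$ edges leave every nonempty proper subset $\mathcal{S}$ of the vertices. These edges correspond to the family $\mathcal{R}$ of ridges lying in exactly one member of $\mathcal{S}$. By connectivity $\mathcal{R}$ is nonempty, so we may assume $\ell\geq 2$. For a set $F$ of $\ell-2$ chords, count the pairs $(R,K)$ in which $R$ is a ridge, $K\in\mathcal{S}$ and $F\subset R\subset K$. Each $K$ occurs in 0 or 2 pairs. A ridge $R\supset F$ occurs in one pair if $R\in\mathcal{R}$, and in 0 or 2 pairs otherwise. So $F$ is contained in an even number of members of $\mathcal{R}$.

Now fix $R\in\mathcal{R}$. For each of the $\ell-1$ chords $e\in R$, the previous paragraph gives a ridge $R_{e}\in\mathcal{R}$ with $R_{e}\cap R=R\setminus\{e\}$. These ridges are distinct from each other and from $R$, so $|\mathcal{R}|\geq\ell$.

By the Tutte--Berge formula \cite{lovasz}, the number of vertices missed by a largest matching is the maximum of $o(X)-|X|$ over all vertex sets $X$, where $o(X)$ is the number of odd components of $G_{\ell}-X$. We have $o(\emptyset)\leq 1$ by connectivity. If $X\neq\emptyset$, then each component of $G_{\ell}-X$ sends at least $\ell$ edges to $X$, while at most $\ell|X|$ edges meet $X$. Thus $o(X)\leq|X|$. \hfill$\Box$

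\bigskip

\textbf{Proof of Theorem \ref{critical}.} Take a matching of $G_{\ell}$ as in Proposition \ref{matching}. For each of its edges, take the packing given by Proposition \ref{flip}. If some diagram $K$ is unmatched, take also $P(K,r)$ for an arbitrary node $r$.

By Proposition \ref{sets}, the union of these packings is a packing, and it covers all of $[n]^{(\ell+1)}$ except for $x(K,r)$, if $K$ exists. In that case let $e$ be a chord with node $r$. Then
$$y(K,r)\subset x(K,r)\subset z(K,e,r),$$
and all three sets are uncovered by (b) and (c). So the packing is full. \hfill$\Box$

\bigskip

\textbf{Proof of Theorem \ref{mainthm}.} Put $a=k$ and $b=n-k$. Taking complements exchanges $a$ and $b$, and it maps full packings to full packings. If $b\geq 2a-1$, then Theorem \ref{known} gives a packing of size $\binom{n}{k-1}$, so equality holds in (\ref{count}). The case $a\geq 2b-1$ is symmetric.

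Call the pair $(a,b)$ \emph{central} if $b\leq 2a-1$ and $a\leq 2b-1$. It suffices to show that every central pair admits a full packing. We use induction on $n=a+b$, and we may assume that $a\leq b$.

If $b=2a-1$, then $\binom{n}{k}=2\binom{n}{k-1}$, so the packing of Theorem \ref{known} covers all of $[n]^{(k)}$. If $b=2a-2$, then $a\geq 2$ and we apply Theorem \ref{critical} with $\ell=a-1$.

In the remaining case $3\leq a\leq b\leq 2a-3$, and so both $(a,b-1)$ and $(a-1,b)$ are central. By induction, $2^{[n-1]}$ has a full packing $P_{0}$ in the levels $k-1,k,k+1$ and a full packing $P_{1}$ in the levels $k-2,k-1,k$. Add the element $n$ to all the sets in $P_{1}$ and take the union with $P_{0}$. This is a packing $P$ in the levels $k-1,k,k+1$ of $2^{[n]}$. If at least one of $P_{0}$ and $P_{1}$ covers the whole middle one of its three levels, then $P$ is full.

Otherwise, $P_{0}$ leaves uncovered two sets $y_{0}\subset x_{0}$ and $P_{1}$ leaves uncovered two sets $x_{1}\subset z_{1}$, where $|y_{0}|=|x_{1}|=k-1$ and $|x_{0}|=|z_{1}|=k$. Before forming $P$, apply a permutation of $[n-1]$ to $P_{1}$ so that $x_{1}=y_{0}$ and $z_{1}=x_{0}$. Then the four sets
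$$y_{0},\quad x_{0},\quad y_{0}\cup\{n\},\quad x_{0}\cup\{n\}$$
form a diamond that is disjoint from $P$. Adding it to $P$ gives a packing that covers all of $[n]^{(k)}$. \hfill$\Box$

\section{Symmetric chain decompositions and Hamilton cycles}

Here we prove Theorem \ref{hamthm}, using the circular signature in its original form. Let $n=2m$ and $|x|\geq m$. Label the circle as before, but now repeatedly remove two clockwise consecutive points with labels $1,0$. The set $*(x)$ of remaining points is a subset of $x$ of size $2|x|-n$. Put $p(x)=x\setminus *(x)$.

For $m\leq k<n$, let $H_{k}$ be the bipartite graph that joins each $x\in[n]^{(k+1)}$ to the sets $x\setminus\{i\}$ with $i\in *(x)$. We need the following result, which is Theorem 1 of \cite{tomon} combined with the description of its partial order in Section 2 of that paper.

\begin{theorem}[Tomon \cite{tomon}]\label{tomonthm}
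Each graph $H_{k}$ has a matching that covers $[n]^{(k+1)}$. Choose such a matching for every $k$, and let $C$ run through the paths that these matchings form on the sets of size at least $m$, including the one-vertex paths. Then the families $C\cup p(C)$ form a symmetric chain decomposition of $2^{[n]}$.
\end{theorem}

\textbf{Proof of Theorem \ref{hamthm}.} Suppose first that $n=2m$ with $m\geq 3$. Let $x=\{1,3,\ldots,2m-1\}$, and for $i\in[m]$ put
$$u_{i}=x\cup\{2i\},\qquad v_{i}=u_{i}\setminus\{2i-1\},\qquad w_{i}=u_{i}\cup\{2i+2\},$$
with points taken modulo $n$. We have $*(u_{i})=\{2i-1,2i\}$, so $p(u_{i})=x\setminus\{2i-1\}$. Thus the neighbours of $x$ in the cube are exactly the sets $u_{i}$ and $p(u_{i})$.

We choose the matching in $H_{m+1}$ so that it covers every $u_{i}$. Since $*(w_{i})=\{2i-1,2i,2i+1,2i+2\}$, the pair $u_{i}w_{i}$ is an edge of $H_{m+1}$. As $m\geq 3$, the sets $w_{i}$ are distinct, so these edges form a matching. The Mendelsohn--Dulmage theorem \cite{lovasz} says that if a set in one class of a bipartite graph and a set in the other class can each be covered by a matching, then a single matching covers both. Hence $H_{m+1}$ has a matching that covers $[n]^{(m+2)}$ and all the $u_{i}$.

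We choose the matching in $H_{m}$ so that it misses $x$. The set $v_{i}$ is adjacent to $u_{i}$ in $H_{m}$, and it has no other neighbour. Indeed, its other supersets of size $m+1$ are the sets $v_{i}\cup\{2j\}$ with $j\neq i$. For such a set, remove the pairs $\{2q-1,2q\}$ with $q\neq i,j$. The points $2j$ and $2i-1$ are then consecutive with labels $1,0$, so $2j\notin *(v_{i}\cup\{2j\})$. Consequently, if a matching covering $[n]^{(m+1)}$ pairs $x$ with $u_{i}$, then it misses $v_{i}$, and we can replace the edge $xu_{i}$ by $v_{i}u_{i}$.

Choose the other matchings arbitrarily and apply Theorem \ref{tomonthm}. In the resulting decomposition, $\{x\}$ is a chain, while each $u_{i}$ and each $p(u_{i})$ is an inner vertex of its chain. A Hamilton cycle containing all the chains has no further edge at an inner vertex, so it cannot visit $x$.

Now let $n=2m+1$ with $m\geq 3$, and take the decomposition of $2^{[2m]}$ just constructed. Replace each chain $c_{0}\subset\ldots\subset c_{t}$ by the chains
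$$c_{0}\subset\ldots\subset c_{t}\subset c_{t}\cup\{n\}\qquad\mbox{and}\qquad c_{0}\cup\{n\}\subset\ldots\subset c_{t-1}\cup\{n\},$$
omitting the second if $t=0$. This is a symmetric chain decomposition of $2^{[n]}$ in which the sets $u_{i}$ and $p(u_{i})$ are still inner vertices of chains that avoid $x$. The only other neighbour of $x$ is $x\cup\{n\}$, but a Hamilton cycle needs two edges at $x$. \hfill$\Box$

\section{Open problems}

Engel's problem remains open for four or more levels. An interval $[y,z]$ with $|y|=\ell$ and $|z|=\ell+r$ has $\binom{r}{j}$ sets in level $\ell+j$, so $\nu(n;\ell,\ell+r)$ is at most
$$\beta(n,\ell,r)=\min_{0\leq j\leq r}\left\lfloor\binom{n}{\ell+j}\Big/\binom{r}{j}\right\rfloor.$$
By Theorem \ref{mainthm} this bound is exact for $r=2$, and we have seen that it is not always exact for $r=3$. It may still be very close to the truth.

\begin{OQ}
Is $\beta(n,\ell,r)-\nu(n;\ell,\ell+r)$ bounded by a function of $r$ alone?
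\end{OQ}

A natural first case is $r=3$ and $n=2\ell+3$. Here each interval meets the two middle levels in a cycle of length six, and one would have to cover all but a bounded number of the sets in these levels by disjoint such cycles.

The obstruction in Theorem \ref{hamthm} involves only one set and the chains through its neighbours. This suggests that it is common.

\begin{OQ}
Does the proportion of symmetric chain decompositions of $2^{[n]}$ that extend to a Hamilton cycle tend to $0$ as $n\rightarrow\infty$?
\end{OQ}

\end{document}
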